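\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,graphicx,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\jet}{\mathfrak{j}}
\newcommand{\Jet}{\mathtt{J}}
\newcommand{\HD}{\mathtt{HD}}
\newcommand{\Lin}{\mathtt{Lin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rc}{\mathbin{\raisebox{\depth}{\scalebox{1}[-1]{$\lrcorner$}}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Roman{thm}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Jets on Carnot groups as Lie algebra splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

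\begin{document}

\begin{abstract}
Nicolussi Golo and Warhurst introduced jet spaces over Carnot groups and proved
for them a prolongation theorem, a B\"acklund type theorem and an embedding
theorem. We give short, self-contained proofs of all three. Horizontal
derivatives of order $m+1$ are identified with the graded splittings of the Lie
algebra of $m$-jets. The prolongation and the embedding are then each given by
one formula, and all cases of the B\"acklund theorem follow from one comparison
of two adjoint maps.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Overview}
The jet spaces $\Jet^m(\R^n;\R^\ell)$, with their Cartan distributions, are
Carnot groups, see~\cite{War05}. In~\cite{NGW}, Nicolussi Golo and Warhurst
replaced $\R^n$ by an arbitrary Carnot group $G$, and partial derivatives by
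horizontal ones. They obtained Carnot groups $\Jet^m(G;W)$, where $W$ is a
vector space, and proved three main theorems about them. Our purpose is to
simplify the proofs.

The Lie algebra $\jet^m$ of $\Jet^m(G;W)$ comes with a projection $\rho$ onto
the Lie algebra $\g$ of $G$. We show that a point of $\Jet^{m+1}(G;W)$ is the
same thing as a pair $(p,\sigma)$, where $p\in\Jet^m(G;W)$ and
$\sigma:\g\to\jet^m$ is a graded morphism with $\rho\circ\sigma=\Id$. A contact
map $F$ acts on such pairs through its Pansu differential $DF$, by
\[
(p,\sigma)\mapsto
\big(F(p),\ DF_p\circ\sigma\circ(\rho\circ DF_p\circ\sigma)^{-1}\big),
\]
and this is its prolongation. De-prolongation becomes a statement about graded
automorphisms of $\jet^m$, and the embedding comes from one well chosen
$\sigma$.

\subsection{Detailed description of results}
Let $G$ be a Carnot group with Lie algebra $\g=\bigoplus_kV_k$. We write
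$\Jet^m=\Jet^m(G;W)$, and $\pi_m:\Jet^{m+1}\to\Jet^m$ for the map that forgets
the derivatives of top order. Definitions are given in
Sections~\ref{sec:prelim} and~\ref{sec:jets}. The following three theorems are
the main results of~\cite{NGW}.

\begin{thm}[Prolongation]\label{thm:I}
Let $m\ge0$ and let $F:\Omega\to\Jet^m$ be a contact map on an open subset of
$\Jet^m$. On the open set $\hat\Omega\subset\Jet^{m+1}$ defined
in~\eqref{eq:domain}, exactly one contact map $\hat F:\hat\Omega\to\Jet^{m+1}$
satisfies $\pi_m\circ\hat F=F\circ\pi_m$. When $F$ is a diffeomorphism onto an
open set, so is $\hat F$, and its inverse is the prolongation of $F^{-1}$.
\end{thm}

The set $\hat\Omega$ is the one in~\cite[Theorem~5.2]{NGW}. The proof given
there realizes a jet by a function, using weighted Taylor polynomials, inverts
an induced map of $G$, and shows by induction on the order that the transformed
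section is the jet of a new function. The formula above replaces these three
steps.

\begin{thm}[De-prolongation]\label{thm:II}
For $m\ge2$, all contact diffeomorphisms of $\Jet^m$ are iterated prolongations
of contact diffeomorphisms of $\Jet^1$. These, in turn, are all prolongations of
contact diffeomorphisms of $\Jet^0$ if and only if at least one of the following
holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $\dim W>1$;
\item\label{B} $[v,V_1]\ne\{0\}$ for all nonzero $v\in V_1$.
\end{enumerate}
\end{thm}

In~\cite[\S6]{NGW} there are three separate arguments: characteristic vector
fields for $m\ge2$, large abelian subalgebras for~\ref{A}, and dimensions of
centralizers for~\ref{B}. Lemma~\ref{lem:aut} treats the three cases together.
As a byproduct, $\pi_m(\hat\Omega)=\Omega$ for every contact local
diffeomorphism (Proposition~\ref{prop:size}). The case $m=1$ is left open in the
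introduction of~\cite{NGW}.

\begin{thm}[Embedding]\label{thm:III}
If $G$ has step $s+1$, then it is isomorphic, as a stratified group, to a
subgroup of $\Jet^s(G';V_{s+1})$, where $G'=G/\exp(V_{s+1})$ has step $s$.
\end{thm}

The proof in~\cite[\S7]{NGW} differentiates the Baker--Campbell--Hausdorff
cocycle in a second, polynomial, model of the jet space. Ours needs only the
choice of a linear projection.

We use no result of~\cite{NGW}. Besides basic Lie theory, we rely only on two
textbook facts about enveloping algebras, stated in Section~\ref{sec:U}. Several
of the ideas, however, come from earlier work.

The duality between horizontal derivatives and the enveloping algebra appears
in~\cite[Proposition~4.3]{NGW}, where it is deduced from~\cite{FS}, and in the
theory of weighted jets~\cite{Mor,Neu}. It exhibits $\jet^m$ as a
finite-dimensional part of a wreath product of Lie algebras. Thus
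Theorem~\ref{thm:III} is a graded form of the Kaloujnine--Krasner
embedding~\cite{KK}, whose Lie algebra version is proved in~\cite{PRS,Sim}, and
Lemma~\ref{lem:split} is an instance of the classical vanishing of the first
cohomology of a coinduced module.

Lemma~\ref{lem:pansu} is well known~\cite{Pan,War08}, and so is the description
of ordinary jets as integral planes, see~\cite{Yam}. The first prolongation of a
map of $G$ is written explicitly in~\cite[\S2]{NGW2}. In Lemma~\ref{lem:aut},
the test $\ad_X^2=0$ is adapted from~\cite[Lemma~6.4]{NGW}, while the rank of
$\ad_X$ is a variant of their centralizer count and is familiar from rigidity
theory~\cite{OW}. The final descent along the fibers also follows~\cite{NGW}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:jets} we
construct the jet spaces and describe their splittings.
Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:III} are proved in
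Sections~\ref{sec:prol}, \ref{sec:deprol} and~\ref{sec:emb}, respectively.
Section~\ref{sec:ex} contains an example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation choices}
Maps between manifolds are smooth, and $W$ is a finite-dimensional real vector
space. To avoid trivialities, $G$ and $W$ have positive dimension. We write
$\tilde x$ for the left-invariant vector field of $x\in\g$. All tangent spaces
of a Lie group are identified with its Lie algebra by left translation. Hence
the differential $dF_p$ of a map between Lie groups is a linear map between
their Lie algebras.

\subsection{Stratified Lie groups}
A \emph{stratified}, or \emph{Carnot}, group of step $s$ is a connected, simply
connected Lie group with Lie algebra $\g=\bigoplus_{k\ge1}V_k$, where
$[V_1,V_k]=V_{k+1}$ and $V_s\neq\{0\}=V_{s+1}$. Its exponential map is a
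diffeomorphism. Let $\Pi_k$ be the projection onto $V_k$. A Lie algebra morphism
is \emph{graded} if it sends each layer into the layer with the same index.
Since $V_1$ generates $\g$, a morphism is determined by its restriction to
$V_1$. For the same reason, a graded endomorphism that is injective on $V_1$ is
surjective, hence an automorphism.

A map $F:\Omega\to G$, with $\Omega\subset G$ open, is \emph{contact} if
$dF_p(V_1)\subset V_1$ for all $p$. For a diffeomorphism this inclusion is an
equality, so the inverse is contact too.

\begin{lemma}\label{lem:pansu}
If $F:\Omega\to G$ is contact, then $dF_p|_{V_1}$ extends to a graded morphism
$DF_p:\g\to\g$ that depends smoothly on $p$.
\end{lemma}
\begin{proof}
For $x\in\g$, let $\alpha_x:\Omega\to\g$ be the function $p\mapsto dF_p(x)$. The
pull-back by $F$ of the Maurer--Cartan equation, evaluated on $\tilde x$ and
$\tilde y$, reads
\[
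\alpha_{[x,y]}=[\alpha_x,\alpha_y]+\tilde x\alpha_y-\tilde y\alpha_x .
\]
Taking $x\in V_1$, we see by induction on $k$ that $\alpha_y$ has values in
$V_1\oplus\dots\oplus V_k$ when $y\in V_k$. For such $y$, set
$DF_p(y)=\Pi_k\alpha_y(p)$. If $x\in V_j$ and $y\in V_k$, then $\Pi_{j+k}$ kills
the last two terms of the identity and leaves $DF_p[x,y]=[DF_px,DF_py]$.
\end{proof}

\subsection{The enveloping algebra}\label{sec:U}
Let $\U=\U(\g)$ be the universal enveloping algebra of $\g$. We use two standard
consequences of the Poincar\'e--Birkhoff--Witt theorem.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} The map $x\mapsto\tilde x$ extends to an isomorphism
$u\mapsto\tilde u$ from $\U$ onto the algebra of left-invariant differential
operators on $G$. In particular, $\g\subset\U$. See~\cite[Ch.~II, \S1]{Hel}.
\item\label{U2} The algebra $\U$ has no zero divisors. See~\cite[\S2.7]{Bou}.
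\end{enumerate}
The grading of $\g$ induces a grading $\U=\bigoplus_{k\ge0}\U^k$ with $\U^0=\R$
and $V_k\subset\U^k$. Since $V_1$ generates $\g$, the space $\U^k$ is spanned by
the products of $k$ elements of $V_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Jet Space Over a Carnot Group}\label{sec:jets}

\subsection{Horizontal derivatives}
As in~\cite{NGW}, let $\HD^k=\HD^k(\g;W)$ be the space of multilinear maps on
$V_1$ of the form $(v_1,\dots,v_k)\mapsto\tilde v_k\cdots\tilde v_1f(e)$ with
$f\in C^\infty(G;W)$. Thus $\HD^0=W$, and we put $\HD^k=\{0\}$ for $k<0$.

\begin{lemma}\label{lem:dual}
The rule $A(v_1,\dots,v_k)=A(v_k\cdots v_1)$ identifies $\HD^k$ with the space
$\Lin(\U^k;W)$ of all linear maps $\U^k\to W$.
\end{lemma}
\begin{proof}
The products $v_k\cdots v_1$ span $\U^k$, so it suffices to show that every
linear map $\U^k\to W$ has the form $u\mapsto\tilde uf(e)$. We may take $W=\R$.
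These functionals form a subspace of the finite-dimensional space $(\U^k)^*$. If
they all vanish at $u$, then $\tilde u=0$ by left invariance, and $u=0$
by~\ref{U1}. Hence the subspace is all of $(\U^k)^*$.
\end{proof}

\subsection{Right contractions}
From now on, $\HD^{\le m}=\bigoplus_{k\le m}\HD^k$ is the space of linear maps
$\U\to W$ that vanish in degrees above $m$. For $x\in\g$, define
\[
(x\rc A)(u)=A(xu),\qquad u\in\U .
\]
Then $V_j\rc\HD^k\subset\HD^{k-j}$, and the relation $[x,y]=xy-yx$ gives
\begin{equation}\label{eq:anti}
[x,y]\rc A=y\rc(x\rc A)-x\rc(y\rc A).
\end{equation}
For $v\in V_1$, the operation inserts $v$ in the last slot of a multilinear map.
By~\eqref{eq:anti}, it therefore agrees on all of $\g$ with the right
contraction of~\cite{NGW}.

\begin{lemma}\label{lem:onto}
If $v\in V_1$ is nonzero, then $v\rc\HD^{k+1}=\HD^k$ for all $k$.
\end{lemma}
\begin{proof}
For $k\ge0$, the contraction is the transpose of the map $\U^k\to\U^{k+1}$,
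$u\mapsto vu$, which is injective by~\ref{U2}.
\end{proof}

In particular, $\HD^k\neq\{0\}$ for all $k\ge0$.

\subsection{The jet space and its Lie algebra}
By~\eqref{eq:anti}, the space $\jet^m=\jet^m(\g;W)=\g\oplus\HD^{\le m}$ is a Lie
algebra under
\[
[x+A,\,y+B]=[x,y]+y\rc A-x\rc B .
\]
It is graded by the layers $\jet^m_k=V_k\oplus\HD^{m+1-k}$, and
Lemma~\ref{lem:onto} shows that this grading is a stratification. The projection
$\rho:\jet^m\to\g$ is a graded morphism. The corresponding Carnot group is the
\emph{jet space} $\Jet^m=G\times\HD^{\le m}$, with product
\[
(a,A)(\exp y,B)=\big(a\exp y,\ B+e^{y\rc}A\big).
\]
Differentiating in the second factor, we find that $x+X\in\jet^m$ stands at the
point $(a,A)$ for the tangent vector
\begin{equation}\label{eq:left}
\big(\tilde x(a),\ X+x\rc A\big)\in T_aG\times\HD^{\le m}.
\end{equation}

\subsection{Jets as splittings}
A \emph{splitting} of $\jet^m$ is a graded morphism $\sigma:\g\to\jet^m$ with
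$\rho\circ\sigma=\Id$. For $C\in\HD^{m+1}$, set
\[
\sigma_C(x)=x+x\rc C\in\jet^m .
\]

\begin{lemma}\label{lem:split}
The affine map $C\mapsto\sigma_C$ is a bijection from $\HD^{m+1}$ onto the set
of splittings of $\jet^m$.
\end{lemma}
\begin{proof}
Each $\sigma_C$ is a splitting by~\eqref{eq:anti}. It determines $C$, because
$V_1\U^m$ spans $\U^{m+1}$.

Conversely, let $\sigma(x)=x+c(x)$ be a splitting, so that
$c([x,y])=y\rc c(x)-x\rc c(y)$. Together with~\eqref{eq:anti}, this says that
\[
(t,A)\cdot x=\big(0,\ t\,c(x)+x\rc A\big)
\]
makes $\R\oplus\HD^{\le m}$ a right $\g$-module, hence a right $\U$-module. For
$u\in\U^{m+1}$, let $C(u)\in W$ be the value at $1\in\U$ of the second component
of $(1,0)\cdot u$. If $v\in V_1$ and $u\in\U^m$, the second component of
$(1,0)\cdot vu=(0,c(v))\cdot u$ is the map $u'\mapsto c(v)(uu')$, so
$C(vu)=c(v)(u)$. Since $c(v)\in\HD^m$, this means that $v\rc C=c(v)$. Thus
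$\sigma=\sigma_C$ on $V_1$, and therefore on $\g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prolongation of Contact Maps}\label{sec:prol}

\subsection{Projection to lower order}
We write points of $\Jet^{m+1}$ as $(p,C)$, with $p\in\Jet^m$ and
$C\in\HD^{m+1}$, so that $\pi_m(p,C)=p$. Define
\[
P_C=\sigma_C(V_1)\subset\jet^m_1 .
\]
This plane is a graph over $V_1$, and $\sigma_C|_{V_1}$ determines $C$. Hence
$P_C\subset P_{C'}$ implies $C=C'$.

\begin{lemma}\label{lem:crit}
Let $F$ and $\hat F$ be maps from open subsets of $\Jet^m$ and $\Jet^{m+1}$ into
$\Jet^m$ and $\Jet^{m+1}$, respectively, with $\pi_m\circ\hat F=F\circ\pi_m$.
Write $\hat F(p,C)=(F(p),\hat C)$. Then $\hat F$ is contact if and only if
$dF_p(P_C)\subset P_{\hat C}$ at every point $(p,C)$ of its domain.
\end{lemma}
\begin{proof}
Let $x\in\g$, $X\in\HD^{\le m}$ and $Y\in\HD^{m+1}$. Comparing~\eqref{eq:left}
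at $(p,C)$ and at $p$ gives
\begin{equation}\label{eq:dpi}
(d\pi_m)_{(p,C)}(x+X+Y)=\sigma_C(x)+X .
\end{equation}
This vector lies in $P_C$ exactly when $x\in V_1$ and $X=0$. So
$\jet^{m+1}_1$ is the full preimage of $P_C$, and it is mapped onto $P_C$. The
claim now follows from $d\pi_m\circ d\hat F=dF\circ d\pi_m$.
\end{proof}

\subsection{Prolongation}
Given a contact map $F:\Omega\to\Jet^m$, consider the graded endomorphisms
$N_{p,C}=\rho\circ DF_p\circ\sigma_C$ of $\g$ and the open set
\begin{equation}\label{eq:domain}
\hat\Omega=\{(p,C)\in\pi_m^{-1}(\Omega):\ N_{p,C}\text{ is injective on }V_1\}.
\end{equation}
Equivalently, $\rho\circ dF_p$ is required to be injective on $P_C$.
By~\eqref{eq:dpi}, the vectors $\tilde N_j$ of~\cite[Theorem~5.2]{NGW} are the
images under $N_{p,C}$ of a basis of $V_1$, so $\hat\Omega$ is the domain
considered there.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
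For $(p,C)\in\hat\Omega$, the map $N_{p,C}$ is an automorphism, and
$DF_p\circ\sigma_C\circ N_{p,C}^{-1}$ is a splitting. By Lemma~\ref{lem:split},
the equation
\[
\sigma_{\hat C}=DF_p\circ\sigma_C\circ N_{p,C}^{-1}
\]
defines $\hat C\in\HD^{m+1}$. It depends smoothly on $(p,C)$, since the
bijection in that lemma is affine. Evaluating on $V_1$, we get
\begin{equation}\label{eq:planes}
dF_p(P_C)=P_{\hat C}.
\end{equation}
In particular, $\hat C$ is the only $C'$ with $dF_p(P_C)\subset P_{C'}$. By
Lemma~\ref{lem:crit}, the map $\hat F(p,C)=(F(p),\hat C)$ is contact, and it is
the only contact map over $F$ on $\hat\Omega$ or on any open subset of it.

If $F$ is a diffeomorphism, then $d(F^{-1})_{F(p)}$ maps $P_{\hat C}$
isomorphically onto $P_C$, where $\rho$ is injective. So $(F(p),\hat C)$ lies in
the domain of the prolongation of $F^{-1}$, which sends it to $(p,C)$
by~\eqref{eq:planes} applied to $F^{-1}$. Exchanging $F$ and $F^{-1}$, we see
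that the two prolongations are inverse to each other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{De-prolongation of Contact Maps: B\"acklund Theorem}\label{sec:deprol}

\subsection{The de-prolongation theorem}
We prove Theorem~\ref{thm:II} in a local form, under the hypothesis
\begin{equation}\label{eq:star}
m\ge2,\qquad\text{or}\qquad m=1\text{ and one of \ref{A}, \ref{B} holds.}
\tag{$*$}
\end{equation}
A subset of $\Jet^m$ \emph{has connected fibers} if its intersection with each
fiber of $\pi_{m-1}$ is connected or empty.

\begin{theorem}\label{thm:local}
Assume~\eqref{eq:star}. Let $\Omega\subset\Jet^m$ be open with connected fibers,
and let $F:\Omega\to\Jet^m$ be a contact local diffeomorphism. Then $F$ is the
restriction to $\Omega$ of the prolongation of a contact local diffeomorphism
$F':\pi_{m-1}(\Omega)\to\Jet^{m-1}$. If $F$ is injective and $F(\Omega)$ has
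connected fibers, then $F'$ is a diffeomorphism onto $\pi_{m-1}(F(\Omega))$.
\end{theorem}

\begin{remark}
This gives Theorems~6.1 and~6.2 of~\cite{NGW}. In those statements $F'$ must be
understood as a local diffeomorphism, because injectivity does not descend
without a condition on $F(\Omega)$. For example, take $G=\R$ and $W=\mathbb C$,
with the usual coordinates $(t,z_0,\dots,z_m)$ on $\Jet^m$, and let $F_m$ send
the $m$-jet of $f$ to that of $e^f$. Two points have the same image exactly when
they differ only in $z_0$, by a period of the exponential. So $F_m$ is injective
on $\Omega=\{|z_m-z_0|<1\}$, whose fibers are discs, while $F'=F_{m-1}$ is not
injective on $\pi_{m-1}(\Omega)=\Jet^{m-1}$.
\end{remark}

\subsection{Graded automorphisms and proof of Theorem~\ref{thm:II}}

\begin{lemma}\label{lem:aut}
Under~\eqref{eq:star}, every graded automorphism $\phi$ of $\jet^m$ preserves
$\HD^m$.
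\end{lemma}
\begin{proof}
Suppose not. The space $\HD^m=\Lin(\U^m;W)$ is spanned by maps with values in a
line. So there is $Y\in\HD^m$, with values in a line $L\subset W$, such that
$X=\phi(Y)$ has $v=\rho(X)\in V_1\setminus\{0\}$. The map $\ad_Y$ sends
$\jet^m$ into $\HD^{\le m-1}(\g;L)$ and vanishes on that space, whose dimension
we call $n$. Since $\ad_X=\phi\circ\ad_Y\circ\phi^{-1}$, we get
\[
\ad_X^2=0\qquad\text{and}\qquad\rank\ad_X\le n .
\]
On the other hand, $\ad_XA=-v\rc A$ for $A\in\HD^{\le m}$. By
Lemma~\ref{lem:onto}, the image of $\ad_X^2$ contains $\HD^{m-2}$, so $m=1$. By
the same lemma, the image of $\ad_X$ contains $\HD^{\le m-1}$, which has
dimension $n\dim W$. So $\dim W=1$, and the image is exactly $\HD^{\le m-1}$.
Applying $\rho$ to it gives $[v,\g]=\{0\}$. This contradicts~\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\pi=\pi_{m-1}$. By~\eqref{eq:dpi}, $\ker d\pi=\HD^m\subset\jet^m_1$ at
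every point. Each $DF_q$ is a graded automorphism, so $dF_q$ preserves $\HD^m$
by Lemma~\ref{lem:aut}. Hence $\pi\circ F$ is constant on the connected fibers
of $\Omega$, that is, $\pi\circ F=F'\circ\pi$ for some $F'$. Since $\pi$ and
$\pi\circ F$ are submersions, $F'$ is smooth with surjective differential. It is
therefore a local diffeomorphism.

Fix $p\in\pi(\Omega)$. Whenever $(p,C)\in\Omega$, Lemma~\ref{lem:crit} gives
$dF'_p(P_C)\subset P_{\hat C}\subset\jet^{m-1}_1$, where
$F(p,C)=(F'(p),\hat C)$. These $C$ form a nonempty open set. The span of the
corresponding planes $P_C$ contains the differences
$\sigma_C(v)-\sigma_{C'}(v)=v\rc(C-C')$ for $v\in V_1$, hence all of $\HD^{m-1}$
by Lemma~\ref{lem:onto}. So the span is $P_C\oplus\HD^{m-1}=\jet^{m-1}_1$, and
$F'$ is contact.

The same inclusion shows that $\rho\circ dF'_p$ is injective on $P_C$. Thus the
prolongation of $F'$ is defined on $\Omega$, where it equals $F$ by uniqueness.
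For the last assertion, the same construction applied to $F^{-1}$ produces the
inverse of $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Applying Theorem~\ref{thm:local} repeatedly, with $\Omega$ the whole jet space,
gives everything except the necessity of \ref{A} or~\ref{B}. If both fail, then
$W=\R$ and some nonzero $v\in V_1$ is central in $\g$. Define a graded linear
bijection of $\jet^1$ by $\phi(x+A)=x+A(v)v+A$. It fixes all brackets, and
\[
[\phi(x+A),\phi(y+B)]-[x+A,y+B]=B(v)A(v)-A(v)B(v)=0 .
\]
So $\phi$ is a graded automorphism, and it does not preserve $\HD^1$. The
corresponding automorphism of $\Jet^1$ is a contact diffeomorphism that does not
map fibers of $\pi_0$ into fibers. Hence it is not a prolongation.
\end{proof}

\subsection{The domain of the prolongation}
The following complement is not needed for the main theorems. Some assumption on
$F$ is necessary in it, as $\hat\Omega$ is empty for a constant map.

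\begin{proposition}\label{prop:size}
Let $m\ge0$, let $F:\Omega\to\Jet^m$ be a contact local diffeomorphism, and let
$p\in\Omega$. Then $\hat\Omega\cap\pi_m^{-1}(p)$ is dense in $\pi_m^{-1}(p)$.
Under~\eqref{eq:star}, it is the whole fiber.
\end{proposition}
\begin{proof}
Put $K=(DF_p)^{-1}(\HD^m)$, an abelian subspace of $\jet^m_1$. Then
$(p,C)\in\hat\Omega$ if and only if $P_C\cap K=\{0\}$. Under~\eqref{eq:star} we
have $K=\HD^m$, and every $C$ qualifies. In general it is enough to find one
such $C$, because $\det(N_{p,C}|_{V_1})$ is a polynomial in $C$.

If $m=0$, the planes $P_C$ are all the complements of $W$ in $V_1\oplus W$.
Since $\dim K=\dim W$, one of them is also a complement of $K$.

There remains the case $m=1$, $W=\R$. Choose a scalar product $C$ on $V_1$. It
belongs to $\HD^2$, being the second horizontal derivative of the function
$\exp x\mapsto\frac12C(\Pi_1x,\Pi_1x)$. If $P_{tC}\cap K\neq\{0\}$, pick a
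nonzero $v_t\in V_1$ with $\sigma_{tC}(v_t)\in K$. For two such values $t,t'$,
the $\HD^0$-component of $[\sigma_{tC}(v_t),\sigma_{t'C}(v_{t'})]=0$ is
$(t-t')C(v_t,v_{t'})$. So the vectors $v_t$ are pairwise orthogonal, and
$P_{tC}\cap K=\{0\}$ for all but at most $\dim V_1$ values of $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embedding of Carnot Groups into Jet Spaces}\label{sec:emb}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
Let $W=V_{s+1}$, and let $x\mapsto x'$ be the quotient map $\g\to\g'=\g/W$. The
algebra $\U(\g')$ is the quotient of $\U(\g)$ by the ideal generated by $W$,
which lies in degrees above $s$. Hence $\HD^{\le s}(\g';W)=\HD^{\le s}(\g;W)$,
with $x'\rc A=x\rc A$. So $x+A\mapsto x'+A$ is a graded morphism
$\jet^s(\g;W)\to\jet^s(\g';W)$.

Choose a linear projection $C$ of $\U^{s+1}(\g)$ onto its subspace $W$. Then
$C\in\HD^{s+1}(\g;W)$. Following $\sigma_C$ by the morphism above, we obtain a
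graded morphism
\[
\phi:\g\to\jet^s(\g';W),\qquad\phi(x)=x'+x\rc C .
\]
If $\phi(x)=0$, then $x\in W$ and $0=(x\rc C)(1)=C(x)=x$. So $\phi$ is
injective, and $\exp\circ\,\phi\circ\log:G\to\Jet^s(G';W)$ is the required
embedding.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: the Engel Group}\label{sec:ex}
Let $\g$ have basis $X,Y,Z,T$, with nonzero brackets $[X,Y]=Z$ and $[X,Z]=T$.
Then $\g'$ is the first Heisenberg algebra, and we identify $W=\R T$ with $\R$.
For $u\in\U^3(\g)$, let $C(u)$ be the coefficient of $T$ in the expansion of $u$
in the basis $X^aY^bZ^cT^d$. From $ZX=XZ-T$ and $YX^2=X^2Y-2XZ+T$, we find that
the embedding into $\jet^2(\g';\R)$ is
\[
\phi(X)=X',\qquad\phi(Y)=Y'+X^*\otimes X^*,\qquad
\phi(Z)=Z'-X^*,\qquad\phi(T)=1,
\]
where $X^*,Y^*$ is the basis of $V_1^*$ dual to $X,Y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
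\end{document}
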